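\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\FDP}{\operatorname{FDP}}
\newcommand{\FDR}{\operatorname{FDR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Finite-Sample Control of the False Discovery Rate\\ in Subspace Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many leading eigenvectors of a noisy matrix can be retained while controlling the geometric false discovery rate (FDR) of their span. D\'iaz and Chandrasekaran gave an asymptotic answer for signals of fixed rank and asked for a non-asymptotic one. For Gaussian noise we give a procedure that controls the FDR at the prescribed level in every dimension and for every signal, of any rank. Neither the rank nor the noise level has to be known. For rank $o(n)$ the procedure asymptotically matches an oracle that knows the true subspace. With a known noise level we also determine its power when the rank is proportional to $n$. For general orthogonally invariant noise, useful finite-sample control is impossible. There we extend the asymptotic guarantee to rank $o(n)$, remove the need to estimate the rank, and find the necessary and sufficient condition on the edge of the noise spectrum.
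\end{abstract}

\section{Introduction}

The procedure of Benjamini and Hochberg \cite{BH} owes much of its appeal to the form of its guarantee. For independent $p$-values it keeps the false discovery rate below a prescribed level, whatever the number of hypotheses and however many of them are false. This paper obtains a guarantee of the same form when the object being selected is a subspace.

Taeb, Shah and Chandrasekaran \cite{TSC} measure the false discoveries in an estimate $\wh\cU$ of a subspace $\cU\subset\R^n$ by
\[
\FDP(\wh\cU)=\frac{\tr(P_{\wh\cU}P_{\cU^\perp})}{\max\{\dim\wh\cU,1\}},\qquad \FDR(\wh\cU)=\EE\,\FDP(\wh\cU).
\]
For coordinate subspaces these are the usual false discovery proportion and rate. We take $\cU$ to be the column space of a symmetric matrix $A$ of rank $r$, and we observe
\[
X=A+E .
\]
Let $P_k$ project onto the $k$ leading eigenvectors of $X$, and write $\FDP(k)=\tr(P_kP_{\cU^\perp})/k$, with $\FDP(0)=0$. Given $\alpha\in(0,1)$, the task is to choose $\wh k$ as large as possible subject to $\FDR:=\EE\,\FDP(\wh k)\le\alpha$.

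The closest earlier result is due to D\'iaz and Chandrasekaran \cite[Theorem 3.1]{DC}. They assume that $A$ is positive semidefinite, with rank and nonzero eigenvalues that stay fixed as $n\to\infty$. The signal or the noise is orthogonally invariant, the limiting noise density decays at its edges with an exponent in $(0,1]$, and an accurate rank estimate is supplied. For $\alpha$ outside a countable set, their procedure controls the FDR for all sufficiently large $n$. They ask whether non-asymptotic control is possible. They also ask whether the limit that they use as an upper bound is the true limit of the FDR.

\subsection{Our Contributions}

Suppose first that the noise is Gaussian. We border $X$ with $d$ rows and columns of pure noise, which we call \emph{dummy coordinates}. By rotational symmetry, a dummy coordinate behaves exactly like a direction in $\cU^\perp$. The weight $\kappa_k$ that the $k$ leading eigenvectors of the bordered matrix put on the dummies is observed, and after rescaling it estimates their weight on $\cU^\perp$. Bordering moves the eigenvectors, but the size $\Delta_k$ of this movement is also observed and can be added to the bound. Algorithm~\ref{alg} combines the two quantities. It uses the constants
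\[
\ell=\lfloor\sqrt d\rfloor,\qquad \tau(N)=\Big(\prod_{j=1}^{\ell}\frac{N+2j-2}{d-2j}\Big)^{1/\ell}.
\]
For large $d\le N$, $\tau(N)$ is close to $N/d$.

\begin{algorithm}[h]
\caption{FDR control with dummy coordinates}\label{alg}
\textbf{Input}: $X\in\Sym^n$, level $\alpha$, an integer $d\ge5$ (default $\max\{5,\lceil\log^3n\rceil\}$), \emph{optional} noise level $\sigma$.\\
\textbf{Output}: The number $\wh k$ of leading eigenvectors of $X$ to retain.\smallskip\\
\textbf{Step 1} Draw $B\in\R^{n\times d}$ and $D\in\Sym^d$ with independent centered Gaussian entries (up to symmetry), of variance $2/n$ on the diagonal of $D$ and $1/n$ elsewhere. For $s>0$ set
\[
\wt X(s)=\begin{pmatrix}X&sB\\ sB^\top&sD\end{pmatrix}.
\]
\textbf{Step 2} Let $\wt P_k(s)$ project onto the $k$ leading eigenvectors of $\wt X(s)$, and let $\cK$ be the span of the last $d$ coordinates. For $k\in[n]$ compute
\[
\kappa_k(s)=\tr(P_\cK\wt P_k(s)),\qquad \Delta_k(s)=k-\tr(P_k\wt P_k(s)).
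\]
\textbf{Step 3} Bound the false discovery proportion by
\[
T_k(s)=\big(2k(k+1)\big)^{1/\ell}\min\Big\{1,\ \tfrac1k\Big(\sqrt{\tau(n)\kappa_k(s)}+\sqrt{\Delta_k(s)}\Big)^2\Big\}.
\]
\textbf{Step 4} If $\sigma$ is given, set $T_k=T_k(\sigma)$ and $\alpha'=\alpha$. Otherwise set $T_k=\sup_{0<s\le\wh\sigma}T_k(s)$, with $\wh\sigma$ from \eqref{eq:sigmahat}, and $\alpha'=\alpha(1-1/n)$. Output $\wh k=\max\{k\in[n]\mid T_k\le\alpha'\}$.
\end{algorithm}

Our results are as follows.
\begin{enumerate}
\item For Gaussian noise, Algorithm~\ref{alg} has $\FDR\le\alpha$ for every $n$, every $A$ and every $\alpha$, whether or not $\sigma$ is known (Theorem~\ref{thm:valid}). This answers the first question of \cite{DC} for Gaussian noise.
\item The guarantee costs no power asymptotically. If $r=o(n)$, then $T_k$ estimates $\FDP(k)$ consistently and uniformly in $k$. If $\sigma$ is known and $r$ is proportional to $n$, the procedure is conservative by exactly the factor $1-r/n$, as in \cite{BH} (Theorem~\ref{thm:power}). This factor can be removed under a mild condition on the signal (Proposition~\ref{prop:adapt}).
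\item For general noise, the estimator of \cite{DC} is uniformly consistent for arbitrary signals of rank $o(n)$, with no rank estimation (Theorem~\ref{thm:general}). This contains their main theorem and answers their second question.
\item For general noise, the edge condition in Theorem~\ref{thm:general} is necessary, and no useful finite-sample guarantee exists (Proposition~\ref{prop:converse}).
\end{enumerate}

\paragraph{Outline.} Section~\ref{sec:back} describes the noise models, and Section~\ref{sec:main} states the guarantees. Section~\ref{sec:asym} treats rectangular matrices. Proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:future} lists what remains open.

\subsection{Related Work}

\paragraph{False discovery rate control.} We are not aware of a finite-sample FDR guarantee for principal subspaces. The bounds in \cite{TSC} concern the unnormalized number of false discoveries. Like \cite{DC}, we follow Storey \cite{Storey} in thresholding an estimate of the error. Our use of synthetic negative controls is modeled on knockoffs \cite{BC}, with rotations in place of swaps. Maximizing over a confidence set for a nuisance parameter is the device of Berger and Boos \cite{BB}.

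\paragraph{Augmentation in principal component analysis.} The idea of appending noise variables and measuring the weight of the eigenvectors on them is due to Luo and Li \cite{LL}. Radoji\v ci\'c and Virta \cite{RV} study it in high dimensions. Both papers aim at consistent estimation of the rank. We use the same weight to obtain a finite-sample bound on the error of the original subspace.

\paragraph{Spiked matrices.} Benaych-Georges and Nadakuditi \cite{BGN} computed the limiting overlap between an outlier eigenvector and the signal when the rank is fixed. Huang \cite{Huang} extended this to bounded signals of rank $o(n)$, for eigenvalues separated from the bulk. That part of Proposition~\ref{prop:overlap} is essentially his. For FDR estimation we need a statement that is also uniform across the edge.

\paragraph{Eigenvalue spacings.} Adding a deterministic matrix to a Gaussian one can only enlarge its eigenvalue gaps in distribution. This comparison appears in work of Mangoubi and Vishnoi \cite{MV} and of Aggarwal and Huang \cite{AH}. We repeat the short proof because we also need it for singular values. Together with eigenvalue rigidity \cite{EYY,PY}, it makes our power analysis uniform in the signal.

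\subsection{Notation}
We write $\Sym^n$ for the symmetric $n\times n$ matrices, $[n]=\{1,\dots,n\}$, and $\max\emptyset=0$. The eigenvalues of $X$ are $\lambda_1\ge\dots\ge\lambda_n$, with orthonormal eigenvectors $u_1,\dots,u_n$. We identify $\R^n$ with the first $n$ coordinates of $\R^{n+d}$, and $\cU^\perp$ is always the complement in $\R^n$. Set $N=n-r$ and $\pi=N/n$. The \emph{oracle dimension} is $k^{\rm or}(\alpha)=\max\{k\mid\FDP(k)\le\alpha\}$. The constants $c,C>0$ may change from line to line and do not depend on $n$.

\section{Background and Assumptions}\label{sec:back}

Our finite-sample results place no condition on the signal.

\begin{assumption}\label{a:gauss}
The matrix $A\in\Sym^n$ is deterministic, $n\ge2$, and $E=\sigma W$ with $\sigma>0$. Here $W$ belongs to the Gaussian Orthogonal Ensemble (GOE), with variance $2/n$ on the diagonal and $1/n$ off it.
\end{assumption}

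Random signals independent of $W$ are covered by conditioning. To handle an unknown $\sigma$, let $S(M)=\lambda_{\lceil n/4\rceil}(M)-\lambda_{n+1-\lceil n/4\rceil}(M)$ be the interquartile range of the spectrum of $M$. Let $S_*$ be the $(\alpha/n)$-quantile of $S(W)$, and set
\begin{equation}\label{eq:sigmahat}
\wh\sigma=S(X)/S_* .
\end{equation}
The supremum in Step 4 omits the values of $s$ at which $\wt X(s)$ has a repeated eigenvalue. Almost surely $s=\sigma$ is not one of them.

The second model is asymptotic. For a unit vector $v$, let $\nu_v$ be the spectral measure of $E$ at $v$, so that $\int f\,\mathrm d\nu_v=v^\top f(E)v$.

\begin{assumption}\label{a:general}
The sequence $X_n=A_n+E_n$ satisfies the following almost surely.
\begin{itemize}
\item[] (\textbf{Rank}) The rank of $A_n$ is at most a deterministic number $r=o(n)$.
\item[] (\textbf{Spectrum}) The empirical eigenvalue distribution of $E_n$ converges weakly to a deterministic, compactly supported law $\mu$. Moreover $\lambda_1(E_n)\to b:=\max\operatorname{supp}\mu$.
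\item[] (\textbf{Isotropy}) The bounded-Lipschitz distance between $\nu_v$ and $\mu$ tends to zero, uniformly over unit vectors $v\in\cU$.
\end{itemize}
\end{assumption}

Isotropy follows from the first two conditions when $A_n$ and $E_n$ are independent and one of them is orthogonally invariant, as in \cite{DC}. It also holds for some noise that is not invariant; see Lemma~\ref{lem:iso}. The eigenvalues of $A_n$ may have either sign, and they need not converge or stay bounded.

For $z\in\mathbb C\setminus(-\infty,b]$ define
\[
G(z)=\int\frac{\mathrm d\mu(t)}{z-t},\qquad H(z)=\int\frac{\mathrm d\mu(t)}{|z-t|^2},\qquad \Psi(z)=\frac{|G(z)|^2}{H(z)} .
\]
On $(b,\infty)$ we have $\Psi=-G^2/G'$. This function is nondecreasing there \cite[Lemma 6.1]{DC}. Indeed, with $m_j=\int(x-t)^{-j}\mathrm d\mu(t)$, its derivative is $2m_1(m_1m_3-m_2^2)/m_2^2\ge0$. We set $\Psi=0$ on $(-\infty,b]$. The \emph{edge condition} is
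\begin{equation}\label{eq:edge}
\mu(\{b\})=0\qquad\text{and}\qquad\int(b-t)^{-2}\,\mathrm d\mu(t)=\infty .
\end{equation}
It is equivalent to $\Psi(b^+)=0$, as we show in Section~\ref{sec:pf-general}. It holds for every density that behaves like $(b-t)^a$ near $b$ with $-1<a\le1$.

Finally we recall the estimator of \cite{DC}. Given an integer $\wh r$, define $\wh\Psi$ like $\Psi$, with $\mu$ replaced by the empirical distribution of $\lambda_{\wh r+1},\dots,\lambda_n$. At the point $\lambda_{\wh r+1}$ use the limit from the right. The estimator is
\[
\wh{\FDP}(k)=1-\frac1k\sum_{i\le\min\{k,\wh r\}}\wh\Psi(\lambda_i).
\]

\section{Main Results}\label{sec:main}

\subsection{Guarantees for Gaussian Noise}

\begin{theorem}[\textbf{Finite-sample FDR control}]\label{thm:valid}
Under Assumption~\ref{a:gauss}, for every $d\ge5$,
\begin{equation}\label{eq:moment}
\EE\sum_{k=1}^n\Big(\frac{\FDP(k)}{T_k(\sigma)}\Big)^{\ell}\le1 .
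\end{equation}
The output of Algorithm~\ref{alg} satisfies $\FDR\le\alpha$, whether or not $\sigma$ is given. This remains true if $T_k$ is replaced by its average over independent draws of $(B,D)$, or by $\EE[T_k\mid X]$.
\end{theorem}

The last version involves no randomization, since $\EE[T_k\mid X]$ is a function of the eigenvalues of $X$. Inequality \eqref{eq:moment} also gives a simultaneous confidence statement. For every $t>1$, with probability at least $1-t^{-\ell}$, we have $\FDP(k)\le tT_k(\sigma)$ for all $k$.

The next result shows that the bound is asymptotically sharp.

\begin{theorem}[\textbf{Power}]\label{thm:power}
Consider any sequence of instances satisfying Assumption~\ref{a:gauss}, and suppose that $d/\log^2n\to\infty$ and $d=n^{o(1)}$. Assume that either
\begin{enumerate}
\item[(a)] $\sigma$ is given and $\liminf\pi>0$, or
\item[(b)] $\sigma$ is not given and $r=o(n)$.
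\end{enumerate}
Then
\begin{equation}\label{eq:consistent}
\max_{k}\big|T_k-\min\{1,\FDP(k)/\pi\}\big|\to0\quad\text{in probability.}
\end{equation}
Hence, for every $\varepsilon>0$, we have $k^{\rm or}(\pi\alpha-\varepsilon)\le\wh k\le k^{\rm or}(\pi\alpha+\varepsilon)$ with probability tending to one.
\end{theorem}

The signal eigenvalues may be repeated, unbounded or at the detection threshold, and $X$ need not have any outliers. By bounded convergence, \eqref{eq:consistent} also holds for the averaged versions of $T_k$.

The factor $\pi$ appears because Step 3 uses $n$ as a bound on $N=\dim\cU^\perp$. It can be removed by using a confidence bound for $N$. Let $F$ be the empirical distribution function of the eigenvalues of $X$, and let $F_{A'}$ be its expectation when the signal is $A'$. Define
\[
\wh N=\max\{\dim\ker A'\mid A'\in\Sym^n,\ \|F-F_{A'}\|_\infty\le\varepsilon_n\},\qquad \varepsilon_n=\frac1n+\sqrt{\frac{\log(2n^2/\alpha)}{2n}} .
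\]

\begin{proposition}[\textbf{Oracle power at proportional rank}]\label{prop:adapt}
Under Assumption~\ref{a:gauss} with $\sigma$ given, run Algorithm~\ref{alg} with $\tau(\wh N)$ in place of $\tau(n)$ and with $\alpha'=\alpha(1-1/n)$. Then $\FDR\le\alpha$ for every $n$ and $A$. Suppose further that $d$ is as in Theorem~\ref{thm:power}, that the empirical eigenvalue distribution of $A_n$ converges weakly to a law $\rho$, and that $\pi\to\rho(\{0\})>0$. Then $\max_k|T_k-\FDP(k)|\to0$ in probability.
\end{proposition}

The condition $\pi\to\rho(\{0\})$ rules out a positive fraction of nonzero signal eigenvalues tending to zero. We do not claim that $\wh N$ can be computed efficiently.

\subsection{Guarantees for General Noise}

\begin{theorem}[\textbf{Uniform consistency}]\label{thm:general}
Suppose that Assumption~\ref{a:general} and the edge condition \eqref{eq:edge} hold. Let $\wh r=o(n)$ satisfy $\limsup\lambda_{\wh r+1}\le b$ almost surely. Then
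\[
\max_{k\in[n]}\big|\wh{\FDP}(k)-\FDP(k)\big|\to0\quad\text{almost surely.}
\]
Hence, for every $\alpha\in(0,1)$, the choice $\wh k=\max\{k\mid\wh{\FDP}(k)\le\alpha\}$ has $\limsup\FDR\le\alpha$. For every $\varepsilon>0$, almost surely $k^{\rm or}(\alpha-\varepsilon)\le\wh k\le k^{\rm or}(\alpha+\varepsilon)$ for all large $n$.
\end{theorem}

By Weyl's inequalities, any $\wh r$ with $r\le\wh r=o(n)$ qualifies. The fixed choice $\wh r=\lfloor n/\log n\rfloor$ therefore serves for all ranks up to that size. The rank estimator and the spacing assumption of \cite{DC} are not needed.

To compare with \cite[Theorem 3.1]{DC}, assume its hypotheses. Let $\theta_1\ge\dots\ge\theta_{r^\star}$ be the signal eigenvalues that exceed $1/G(b^+)$. By \cite[Theorem 2.1]{BGN}, $\lambda_i\to G^{-1}(1/\theta_i)$ for $i\le r^\star$, and $\lambda_{r^\star+1}\to b$. So every $\wh r$ between $r^\star$ and $r$ qualifies. Taking $\wh r=r^\star$ shows that, uniformly in $k$,
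\[
\FDP(k)\to\FDR^\infty(k):=1-\frac1k\sum_{i\le\min\{k,r^\star\}}\Psi\big(G^{-1}(1/\theta_i)\big)\quad\text{almost surely.}
\]
Thus the asymptotic upper bound in \cite{DC} is the true limit. If $\alpha$ is not a value of $\FDR^\infty$, then $\wh k$ eventually equals $\max\{k\mid\FDR^\infty(k)\le\alpha\}$, and $\FDR\le\alpha$ for large $n$. This is their conclusion, without their upper bound on $\alpha$ in the claim about power.

Two natural strengthenings of Theorem~\ref{thm:general} are false. In the next statement a \emph{rule} is any function $\wh k$ of $X$, possibly randomized.

\begin{proposition}[\textbf{Impossibility}]\label{prop:converse}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $n$. Suppose that a rule has $\FDR\le\alpha$ for all signals and all orthogonally invariant noise laws. Then $\PP(\wh k\ge1)\le\alpha$ whenever $X$ is orthogonally invariant, however strong the signal.
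\item[(b)] Suppose that $\mu$ violates \eqref{eq:edge}, and let $1-\Psi(b^+)<\alpha<1$. Consider all sequences that satisfy Assumption~\ref{a:general} with this $\mu$, with invariant noise and with $r\le1$. No rule satisfies both of the following on all of them: $\limsup\FDR\le\alpha$; and $\PP(\wh k\ge1)\to1$ whenever $\FDP(1)$ converges almost surely to a constant below $\alpha$.
\end{enumerate}
\end{proposition}

\section{Extension to Asymmetric Matrices}\label{sec:asym}

Let $X=A+\sigma Y\in\R^{n\times m}$, where $Y$ has independent $N(0,1/n)$ entries and $\sigma$ is known. Let $\cU$ be the column space of $A$. Form $\wt X$ by appending to $X$ the $d$ rows of $\sigma B^\top$, where $B\in\R^{m\times d}$ has independent $N(0,1/n)$ entries. Run Steps 2--4 of Algorithm~\ref{alg} for $k\le\min\{n,m\}$, with left singular vectors in place of eigenvectors. Row spaces are handled by transposing.

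\begin{theorem}[\textbf{FDR control for asymmetric matrices}]\label{thm:asym}
For all $n$, $m$, $A$ and $d\ge5$, inequality \eqref{eq:moment} holds (with $k\le\min\{n,m\}$) and $\FDR\le\alpha$. If $n/m\to\vartheta\in(0,\infty)\setminus\{1\}$, $\liminf\pi>0$, and $d$ is as in Theorem~\ref{thm:power}, then \eqref{eq:consistent} holds as well.
\end{theorem}

By conditioning on $A$, the theorem covers principal component analysis in the Gaussian spiked covariance model.

\section{Proofs}\label{sec:proofs}

\subsection{Symmetric Case}

\subsubsection{Proof of Theorem~\ref{thm:valid}}

We first compare the false discoveries of the bordered matrix with $\kappa_k$. We then transfer the bound to $X$, and finally treat an unknown $\sigma$. We may assume $N\ge1$. Work at $s=\sigma$ and set $V_k=\tr(P_{\cU^\perp}\wt P_k)$. Almost surely $X$ and $\wt X$ have simple spectra and $B^\top u_a\ne0$ for all $a$, so $\kappa_k>0$.

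\medskip\noindent\textbf{Step 1: Symmetry.}

\begin{lemma}\label{lem:beta}
Let $\zeta\sim\operatorname{Beta}(d/2,N/2)$. For every convex $f\colon(0,1]\to[0,\infty)$ and every $k$,
\[
\EE f\Big(\frac{\kappa_k}{\kappa_k+V_k}\Big)\le\EE f(\zeta).
\]
\end{lemma}

\begin{proof}
Let $\cN=\cU^\perp\oplus\cK$, which has dimension $N+d$. We have $\wt X=(A\oplus0)+\sigma\wt W$, where $\wt W$ is a multiple of a GOE matrix of size $n+d$. An orthogonal map that fixes $\cU$ pointwise preserves both $A\oplus 0$ and the law of $\wt W$. Hence the compression $M$ of $\wt P_k$ to $\cN$ has the same law as $OMO^\top$, where $O$ is an independent Haar orthogonal map of $\cN$.

Note that $\kappa_k=\tr(P_\cK M)$ and $\kappa_k+V_k=\tr M$. Diagonalize $M/\tr M=\sum_jp_je_je_j^\top$. The ratio in the statement then has the law of $\sum_jp_j\|P_\cK Oe_j\|^2$. Given $M$, the $p_j$ are probability weights and each $\|P_\cK Oe_j\|^2$ is distributed as $\zeta$. Jensen's inequality finishes the proof.
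\end{proof}

Take $f(x)=(1/x-1)^\ell$. The variable $1/\zeta-1$ is a ratio $\chi^2_N/\chi^2_d$ of independent chi-squared variables, and $\ell<d/2$. Therefore
\begin{equation}\label{eq:ratio}
\EE(V_k/\kappa_k)^\ell\le\tau(N)^\ell\le\tau(n)^\ell .
\end{equation}

\noindent\textbf{Step 2: Transfer to $X$.} Both $\|(I-\wt P_k)P_k\|_F^2$ and $\|(I-P_k)\wt P_k\|_F^2$ equal $\Delta_k$. Write $P_{\cU^\perp}P_k=P_{\cU^\perp}\wt P_kP_k+P_{\cU^\perp}(I-\wt P_k)P_k$, and likewise with $P_k$ and $\wt P_k$ exchanged. The triangle inequality gives
\begin{equation}\label{eq:transfer}
\Big|\sqrt{k\FDP(k)}-\sqrt{V_k}\Big|\le\sqrt{\Delta_k}.
\end{equation}
Let $Z_k=V_k/(\tau(n)\kappa_k)$. By \eqref{eq:transfer} and $\FDP(k)\le1$,
\[
\FDP(k)\le\max\{1,Z_k\}\cdot\min\Big\{1,\tfrac1k\big(\sqrt{\tau(n)\kappa_k}+\sqrt{\Delta_k}\big)^2\Big\}.
\]
By \eqref{eq:ratio}, it follows that
\[
\EE\Big(\frac{\FDP(k)}{T_k(\sigma)}\Big)^\ell\le\frac{1+\EE Z_k^\ell}{2k(k+1)}\le\frac1{k(k+1)} .
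\]
Summing over $k$ proves \eqref{eq:moment}. In particular $R:=\max_k\FDP(k)/T_k(\sigma)$ has $\EE R\le1$. When $\sigma$ is given, $\FDP(\wh k)\le\alpha R$, so $\FDR\le\alpha$. Since $x\mapsto x^{-\ell}$ is convex and $\FDP(k)$ does not depend on $(B,D)$, inequality \eqref{eq:moment} also holds for the averages of $T_k(\sigma)$.

\medskip\noindent\textbf{Step 3: Unknown noise level.} We use the following comparison.

\begin{lemma}[\cite{MV,AH}]\label{lem:compare}
For every $A$, the spectra of $A+W$ and $W$ can be coupled so that each gap between consecutive eigenvalues of $A+W$ is at least the corresponding gap of $W$.
\end{lemma}

\begin{proof}
Suppose first that $A$ has a simple spectrum. The eigenvalues of $A+W$ are distributed as the solution, at time $1/n$, of
\[
\mathrm dx_i=\sqrt2\,\mathrm d\mathcal B_i+\sum_{j\ne i}\frac{\mathrm dt}{x_i-x_j},
\]
started from the spectrum of $A$. This system has a unique strong solution, without collisions \cite[Section 4.3]{AGZ}. The gap $\delta_i=x_i-x_{i+1}$ has drift
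\begin{equation}\label{eq:drift}
\frac2{\delta_i}-\sum_{j\ne i,i+1}\frac{\delta_i}{(x_i-x_j)(x_{i+1}-x_j)},
\end{equation}
which is nondecreasing in each of the other gaps.

Run the system from $A$ and from $\epsilon A$, with $0<\epsilon<1$, using the same Brownian motions. By the mean value formula, the difference of the two gap vectors solves a linear ordinary differential equation. Its coefficient matrix is continuous in time and has nonnegative off-diagonal entries. The difference starts in the nonnegative orthant, so it stays there. Let $\epsilon\to0$, and approximate a general $A$ by matrices with simple spectra. The ordering survives in weak limits of the couplings.
\end{proof}

The statistic $S$ is a sum of gaps, so $\PP(\wh\sigma<\sigma)\le\PP(S(W)<S_*)=\alpha/n$. On the event $\wh\sigma\ge\sigma$ we have $T_k\ge T_k(\sigma)$, and so $\FDP(\wh k)\le\alpha'R$. Hence $\FDR\le\alpha'+\alpha/n=\alpha$. This event depends only on $X$, so the same argument applies to the averages. \qed

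\subsubsection{Proof of Theorem~\ref{thm:power}}

We first show that the correction $\Delta_k$ is negligible. Part (a) then follows from Lemma~\ref{lem:beta}. Part (b) requires an additional bound on $\kappa_k(s)$ for $s\neq\sigma$. Rescale so that $\sigma=1$. Throughout, estimates hold with probability tending to one, and $o(\cdot)$ terms are uniform in the indices and in $s$. Set
\[
k_0=\lfloor n^{1/50}\rfloor,\qquad h=\lceil n^{1/100}\rceil .
\]

\noindent\textbf{Step 1: The correction is negligible.}

\begin{lemma}\label{lem:gaps}
With probability tending to one, uniformly in $A$,
\begin{align}
\lambda_k-\lambda_{k+1}&\ge n^{-3/4}&&\text{for all }k\le k_0,\label{eq:g1}\\
\lambda_i-\lambda_a&\ge c\,(a-i)\,n^{-2/3}a^{-1/3}\ge c\,(a-i)/n&&\text{whenever }a-i\ge h.\label{eq:g2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compare} we may take $A=0$. For later reuse, we write $y_1>\dots>y_q$ for the eigenvalues, with $q=n$, and use only three facts about them. Let $\mu$ be the semicircle law, so that $b=2$ and $G(b)=1$. Define $\gamma_j$ by $\mu([\gamma_j,\infty))=j/q$, and put $\bar\jmath=\min\{j,q+1-j\}$ and $\epsilon=1/200$.
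\begin{enumerate}
\item[(i)] The joint density is proportional to $\prod_{i<j}(y_i-y_j)\exp(-q\sum_iQ(y_i))$, where $Q'(y)\le G(b)+C(y-b)_++C/n$. Here $Q(y)=y^2/4$.
\item[(ii)] The density of $\mu$ is positive inside an interval and vanishes like a square root at both ends. Hence $G(b+\eta)\ge G(b)-C\sqrt\eta$, and $\gamma_j-\gamma_{j+1}$ is of order $n^{-2/3}\bar\jmath^{\,-1/3}$.
\item[(iii)] (Rigidity \cite[Theorem 2.2]{EYY}.) For large $n$, with probability at least $1-n^{-10}$, we have $|y_j-\gamma_j|\le n^{-2/3+\epsilon}\bar\jmath^{\,-1/3}$ for all $j$.
\end{enumerate}

Suppose $a-i\ge h$. Summing the $h$ spacings next to either endpoint gives $\gamma_i-\gamma_a\ge ch^{2/3}n^{-2/3}\bar\jmath^{\,-1/3}$ for both $j=i$ and $j=a$. Since $n^\epsilon=o(h^{2/3})$, fact (iii) yields $y_i-y_a\ge(\gamma_i-\gamma_a)/2$. Then (ii) gives \eqref{eq:g2}.

For \eqref{eq:g1}, put $\eta=n^{-2/3+\epsilon}$. The joint density vanishes when $y_k=y_{k+1}$, so its derivative along a common shift of $y_1,\dots,y_k$ integrates to zero. This gives
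\[
\EE\sum_{i\le k<j}\frac1{y_i-y_j}=q\,\EE\sum_{i\le k}Q'(y_i)\le qk\,(G(b)+C\eta).
\]
The inequality uses (i), (iii) and $\EE y_1^2\le C$. The sum on the left is at least
\[
\frac1{y_k-y_{k+1}}+k\sum_{j\ge k+2}\frac1{y_1-y_j}.
\]
On the event in (iii), comparison with an integral gives
\[
\sum_{j\ge k+2}\frac1{y_1-y_j}\ge\sum_{j\ge k+2}\frac1{b+2\eta-\gamma_j}\ge qG(b+2\eta)-\frac{Ck}\eta\ge qG(b)-Cn\sqrt\eta-\frac{Ck}\eta .
\]
Therefore $\EE(y_k-y_{k+1})^{-1}\le Ck^2n^{2/3+\epsilon}$. Fix any constant $C'$. By Markov's inequality, the probability that one of the first $k_0$ gaps is below $C'n^{-3/4}$ is $O(k_0^3n^{-1/12+\epsilon})=o(1)$.
\end{proof}

Let $\wt\lambda_i$ and $\wt u_i$ be the eigenvalues and eigenvectors of $\wt X(s)$. Let $\xi_i\in\R^d$ be the dummy part of $\wt u_i$, and set $c_{ai}=\langle u_a,\wt u_i\rangle$ and $\beta_a=B^\top u_a$. Given $X$, the vectors $\beta_a$ are independent with law $N(0,I_d/n)$. Since $d/\log n\to\infty$, we have $\|\beta_a\|^2=(1+o(1))d/n$ for all $a$. Also $\|D\|=o(1)$. The eigenvector equation reads
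\begin{equation}\label{eq:eig}
(\wt\lambda_i-\lambda_a)c_{ai}=s\langle\beta_a,\xi_i\rangle,\qquad \wt\lambda_i\xi_i=sD\xi_i+s\sum_ac_{ai}\beta_a .
\end{equation}
Cauchy interlacing gives $\lambda_i\le\wt\lambda_i$, and $\wt\lambda_i\le\lambda_{i-d}$ for $i>d$. Hence, for $s\le2$ and $a>i$,
\begin{equation}\label{eq:cai}
c_{ai}^2\le\frac{Cd}n\,\frac{\|\xi_i\|^2}{(\lambda_i-\lambda_a)^2}.
\end{equation}
By definition,
\[
\kappa_k=\sum_{i\le k}\|\xi_i\|^2,\qquad \Delta_k=\sum_{i\le k}\Big(\|\xi_i\|^2+\sum_{a>k}c_{ai}^2\Big),
\]
and each summand of $\Delta_k$ is at most one.

If $i\le k\le k_0$, use \eqref{eq:g1} for $a-i\le n^{1/4}$ and \eqref{eq:g2} for the other $a$. This gives $\sum_{a>k}(\lambda_i-\lambda_a)^{-2}\le Cn^{7/4}$. If $k>k_0$ and $i\le k-h$, the same sum is at most $Cn^2/h$ by \eqref{eq:g2}. We bound the remaining $h$ summands by one. Thus
\begin{equation}\label{eq:Delta}
\Delta_k\le Cdn^{3/4}\kappa_k\quad(k\le k_0),\qquad \Delta_k\le h+\frac{Cdn}h\,\kappa_k\quad(k>k_0).
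\end{equation}

Write $t_k(s)=n\kappa_k(s)/(dk)$. Since $d^2=o(h)$ and $h=o(k_0)$, \eqref{eq:Delta} shows that $\Delta_k/k=o(1)(1+t_k)$. Moreover $\tau(n)=(1+o(1))n/d$, and $(2k(k+1))^{1/\ell}\to1$ because $\ell/\log n\to\infty$. Consequently
\begin{equation}\label{eq:T}
T_k(s)=\min\{1,t_k(s)\}+o(1)\qquad\text{for all $k$ and all }s\le2 .
\end{equation}

\noindent\textbf{Step 2: Known noise level.} Take $s=1$. Apply Lemma~\ref{lem:beta} to $f(x)=|x(N+d)/d-1|^{j}$ with $j=2\lceil\log n\rceil$. Standard chi-squared moment bounds give $\EE f(\zeta)\le(Cj/d)^{j/2}$. Markov's inequality and a union bound over $k$ then show that
\begin{equation}\label{eq:kappaV}
\kappa_k=(1+o(1))\,\frac dN\,V_k\qquad\text{for all }k .
\end{equation}
So $t_k=(1+o(1))V_k/(\pi k)$, which is bounded. Hence $\Delta_k=o(k)$, and \eqref{eq:transfer} gives $V_k/k=\FDP(k)+o(1)$. With \eqref{eq:T}, this proves (a).

\medskip\noindent\textbf{Step 3: Unknown noise level.} Now $r=o(n)$, so $\pi\to1$. Rigidity and Weyl's inequalities give $\wh\sigma\to1$, and $\wh\sigma\ge1$ with probability at least $1-\alpha/n$. Part (a) therefore gives $T_k\ge\FDP(k)-o(1)$. It remains to prove the reverse inequality.

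Let $L=\lceil\sqrt{n(r+1)}\rceil$. For $k>L$ we have $\FDP(k)\ge1-r/L=1-o(1)$, so the reverse inequality follows from \eqref{eq:T}. For $i\le L$ we have $\lambda_i\ge\lambda_{L+r}(W)=2-o(1)$. Put $g_i=G(\max\{\lambda_i,2\})\in(0,1]$. The semicircle law satisfies $G(x)+1/G(x)=x$, and hence $\Psi=1-G^2$ on $[2,\infty)$. Proposition~\ref{prop:overlap} below, whose proof is independent of this one, gives $\FDP(k)=k^{-1}\sum_{i\le k}g_i^2+o(1)$ for $k\le L$. By \eqref{eq:T}, it suffices to show that
\begin{equation}\label{eq:goal}
\kappa_k(s)\le\frac dn\Big(\sum_{i\le k}g_i^2+o(k)\Big)\qquad\text{for }k\le L,\ s\le\wh\sigma .
\end{equation}

Fix $\varepsilon>0$ with $1/\varepsilon$ an integer. Call a pair $(i,j)$ \emph{admissible} if either $j=i\le k_0$, or $i\le L$ and $j-i\ge\max\{h,\varepsilon^2i\}$.

\begin{lemma}\label{lem:xi}
Let $(i,j)$ be admissible. Let $i'\le i$ be such that $\lambda_a\ge\wt\lambda_i$ for all $a<i'$. Then, for $s\le\wh\sigma$,
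\[
\|\xi_i\|\le(1+o(1))\,g_i\,\Big\|\sum_{a=i'}^jc_{ai}\beta_a\Big\| .
\]
\end{lemma}

\begin{proof}
For $a>j$ set $w_a=1/(n(\lambda_i-\lambda_a))$. We first show that $\sum_{a>j}w_a\le g_i+o(1)$. Fix a small $\eta>0$ and split the sum into three parts.
\begin{itemize}
\item Terms with $a-i<h$ occur only when $i\le k_0$. By \eqref{eq:g1} they contribute at most $hn^{-1/4}$.
\item For the other terms with $a\le\eta n$, \eqref{eq:g2} gives $w_a\le Cn^{-1/3}a^{1/3}/(a-i)$. Admissibility gives $a\le k_0+(1+\varepsilon^{-2})(a-i)$. These terms contribute at most $C(k_0/n)^{1/3}\log n+C_\varepsilon\eta^{1/3}$.
\item The eigenvalues with $a>\eta n$ stay a positive distance below $2$, and the empirical distribution of $X$ converges to the semicircle law. These terms contribute at most $g_i+o(1)$.
\end{itemize}
Letting $\eta\to0$ proves the claim. Lemma~\ref{lem:gaps} also gives $\max_aw_a\le C/h$.

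Let $\Gamma=\sum_{a>j}\beta_a\beta_a^\top/(\lambda_i-\lambda_a)$. Given $X$, we have $\Gamma=\Xi^\top\operatorname{diag}(w)\,\Xi$, where $\Xi$ is a standard Gaussian matrix with $d$ columns. The Chevet--Gordon inequality \cite{Gordon} bounds $\EE\|\operatorname{diag}(w)^{1/2}\Xi\|$ by $(\sum_aw_a)^{1/2}+(d\max_aw_a)^{1/2}$. Gaussian concentration and a union bound over $(i,j)$ give
\[
\|\Gamma\|^{1/2}\le\Big(\sum_aw_a\Big)^{1/2}+\Big(\max_aw_a\Big)^{1/2}\big(\sqrt d+3\sqrt{\log n}\big).
\]
Hence $\|\Gamma\|\le g_i+o(1)$.

Take the inner product of the second equation in \eqref{eq:eig} with $\xi_i$. By the first equation, the term with index $a$ equals $(\wt\lambda_i-\lambda_a)c_{ai}^2$. This is nonpositive for $a<i'$. For $a>j$ it is at most $s^2\langle\beta_a,\xi_i\rangle^2/(\lambda_i-\lambda_a)$. Therefore
\[
\big(\lambda_i-s\|D\|-s^2\|\Gamma\|\big)\|\xi_i\|^2\le s\,\|\xi_i\|\,\Big\|\sum_{a=i'}^jc_{ai}\beta_a\Big\| .
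\]
Since $s\le1+o(1)$, the factor on the left is at least $\lambda_i-g_i-o(1)=1/g_i-o(1)$.
\end{proof}

Suppose first that $k\le k_0$, and use the lemma with $i'=1$ and $j=i$. Cauchy--Schwarz gives $\|\xi_i\|^2\le Ck_0d/n$ for every $i\le k_0$. Then \eqref{eq:Delta} yields
\[
\sum_{a<i}c_{ai}^2\le\Delta_{i-1}\le Ck_0^2d^2n^{-1/4}=o(1/k_0).
\]
It follows that $\|\sum_{a\le i}c_{ai}\beta_a\|\le\|\beta_i\|+o(\sqrt{d/n})$. A second use of the lemma gives $\|\xi_i\|^2\le(1+o(1))g_i^2d/n$, which proves \eqref{eq:goal} in this range.

Suppose next that $k_0<k\le L$. Put $M=\lceil\varepsilon^2k\rceil$, which exceeds $h$ and $d$ for large $n$. Since $g_i$ is nondecreasing in $i$, the sets
\[
J_l=\{i\le k\mid(l-1)\varepsilon<g_i^2\le l\varepsilon\},\qquad 1\le l\le1/\varepsilon,
\]
are intervals. Let $I_l\subset[n]$ be $J_l$ enlarged by $M$ indices on each side. By interlacing, the lemma applies to every $i\in J_l$ with $\{i',\dots,j\}=I_l$. The matrix $(c_{ai})$ has norm at most one, so
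\[
\sum_{i\in J_l}\Big\|\sum_{a\in I_l}c_{ai}\beta_a\Big\|^2\le\sum_{a\in I_l}\|\beta_a\|^2\le(1+o(1))\frac dn\,(|J_l|+2M).
\]
Multiply by $l\varepsilon$ and sum over $l$ to obtain
\[
\kappa_k(s)\le(1+o(1))\frac dn\Big(\sum_{i\le k}g_i^2+\varepsilon k+\frac{2M}\varepsilon\Big).
\]
We have $2M/\varepsilon\le3\varepsilon k$ for large $n$, and $\varepsilon$ is arbitrary. This proves \eqref{eq:goal}, and hence (b). The bounds on $\wh k$ follow directly from \eqref{eq:consistent}. \qed

\subsubsection{Proof of Proposition~\ref{prop:adapt}}

Changing one row and column of $X$ changes $F(t)$ by at most $1/n$, by interlacing. McDiarmid's inequality gives $\PP(|F(t)-F_A(t)|>x)\le2e^{-2nx^2}$. The function $F_A$ is continuous, so a union bound over its quantiles of order $j/n$ shows that $\|F-F_A\|_\infty\le\varepsilon_n$ with probability at least $1-\alpha/n$. On this event $\wh N\ge N$. By \eqref{eq:ratio}, inequality \eqref{eq:moment} holds with $\tau(N)$ in place of $\tau(n)$. Since $\tau$ is increasing, $\FDR\le\alpha'+\alpha/n=\alpha$.

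On the same event, $\wh N\le\dim\ker A_n'$, where $A_n'$ is a deterministic matrix with the largest kernel subject to $\|F_{A_n'}-F_{A_n}\|_\infty\le2\varepsilon_n$. By Pastur's theorem \cite{Pastur}, $F_{A_n}$ converges weakly to the free convolution of $\rho$ with the semicircle law of variance $\sigma^2$. The same is then true of $F_{A_n'}$. By Weyl's inequalities, the eigenvalue distributions of $A_n'$ are tight. Any limit point has the same free convolution with the semicircle law as $\rho$ does. It therefore equals $\rho$, because Voiculescu transforms add and determine the law \cite{BV}.

The portmanteau theorem gives $\limsup\dim\ker A_n'/n\le\rho(\{0\})$, so $\wh N/N\to1$ in probability. By \eqref{eq:kappaV}, $\tau(\wh N)\kappa_k=(1+o(1))V_k$. Step 2 above showed that $\Delta_k=o(k)$ and $V_k/k=\FDP(k)+o(1)$, and the claim follows. \qed

\subsubsection{Proof of Theorem~\ref{thm:general}}\label{sec:pf-general}

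We begin with the sufficient conditions for isotropy.

\begin{lemma}\label{lem:iso}
Suppose that the rank and spectrum conditions of Assumption~\ref{a:general} hold. Isotropy holds in each of the following cases.
\begin{enumerate}
\item[(a)] $A_n$ and $E_n$ are independent, and one of them is orthogonally invariant.
\item[(b)] $A_n$ is deterministic with $r\le n^{1/2-c}$. The entries of $\sqrt nE_n$ are independent up to symmetry, with mean zero, variance one and uniformly bounded moments of each order.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $\cU$ is uniformly distributed relative to the eigenbasis of $E_n$. Let $\Pi$ project onto the eigenvalues of $E_n$ below some threshold. Concentration on the sphere and a $\frac14$-net of the unit sphere of $\cU$ give
\[
\PP\Big(\sup_{v\in\cU,\ \|v\|=1}\big|v^\top\Pi v-\tr\Pi/n\big|>\varepsilon\Big)\le2\cdot9^re^{-cn\varepsilon^2}.
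\]
There are at most $n$ nonzero projections of this kind. By Borel--Cantelli, the Kolmogorov distance from $\nu_v$ to the empirical distribution of $E_n$ tends to zero uniformly in $v$.

In case (b), fix a nonreal $z$ and an orthonormal basis of $\cU$. By \cite[Theorem 2.12]{BEKYY}, each entry of $(z-E_n)^{-1}-G(z)I$ in this basis is at most $n^{-1/2+c/2}$ in modulus, with probability at least $1-n^{-10}$ for large $n$. So the compression of this matrix to $\cU$ tends to zero in norm, almost surely. Convergence of Cauchy transforms on a countable dense set of $z$ implies weak convergence of $\nu_{v_n}$ for every choice of unit vectors $v_n\in\cU$.
\end{proof}

Next we examine $\Psi$ at the edge. For $\operatorname{Re}z\ge b$ and $\delta>0$, Cauchy--Schwarz gives
\[
|G(z)|\le\delta^{-1}+\mu([b-\delta,b])^{1/2}H(z)^{1/2}.
\]
Under \eqref{eq:edge}, $H(b+\eta)$ and $H(b+\mathrm i\eta)$ tend to infinity as $\eta\downarrow0$. Dividing by $H^{1/2}$, and letting $\eta\downarrow0$ and then $\delta\downarrow0$, we find
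\begin{equation}\label{eq:Psi0}
\Psi(b+\eta)\to0\qquad\text{and}\qquad\Psi(b+\mathrm i\eta)\to0 .
\end{equation}
Conversely, if $\mu$ has an atom at $b$, then $\Psi(b^+)=\mu(\{b\})>0$. If $H(b^+)$ is finite, then $\Psi(b^+)=G(b^+)^2/H(b^+)>0$.

\begin{proposition}\label{prop:overlap}
Under Assumption~\ref{a:general}, the following hold almost surely. For every $\varepsilon>0$, we have $\|P_\cU u_i\|^2-\Psi(\lambda_i)\to0$ uniformly over $i$ with $\lambda_i\ge b+\varepsilon$. If \eqref{eq:edge} holds, the convergence is uniform over $i\le L$ for every $L=o(n)$.
\end{proposition}

\begin{proof}
Let $u$ be a unit eigenvector of $X$ with eigenvalue $\lambda$. Write $u=v+w$ with $v\in\cU$ and $w\in\cU^\perp$. Let $E_\perp$ be the compression of $E$ to $\cU^\perp$. Since $P_{\cU^\perp}A=0$, we have $(\lambda-E_\perp)w=P_{\cU^\perp}Ev$.

Let $z=\lambda+\mathrm i\eta$, where either $\eta>0$, or $\eta=0$ and $\lambda>\lambda_1(E)$. Define
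\[
\varphi=v+(z-E_\perp)^{-1}(\lambda-E_\perp)w .
\]
Since $|\lambda-t|\le|z-t|$ for real $t$, we have $\|\varphi\|\le1$, with equality when $\eta=0$. By construction $P_{\cU^\perp}(z-E)\varphi=0$. So $\varphi=(z-E)^{-1}f$ for some $f$ in the complexification of $\cU$. Isotropy now gives
\[
\|v\|=\|P_\cU(z-E)^{-1}f\|=(|G(z)|+o(1))\|f\|,\qquad\|\varphi\|^2=(H(z)+o(1))\|f\|^2 .
\]
Therefore
\begin{equation}\label{eq:key}
\|v\|^2=(\Psi(z)+o(1))\,\|\varphi\|^2 .
\end{equation}

The error in \eqref{eq:key} is uniform for $z$ in a compact subset of the upper half-plane. It is also uniform for real $z\ge b+\varepsilon$. To see this, multiply the resolvent by $z-b$. The functions $t\mapsto(z-b)/(z-t)$ and their squares are uniformly bounded and Lipschitz on $(-\infty,b+\varepsilon/2]$, and their $\mu$-integrals are bounded below. Taking $\eta=0$ proves the first claim.

Assume \eqref{eq:edge} and fix $\delta>0$. By \eqref{eq:Psi0} and continuity, there are $\eta,\varepsilon>0$ such that $\Psi(\lambda+\mathrm i\eta)\le\delta$ and $\Psi(\lambda)\le\delta$ whenever $|\lambda-b|\le\varepsilon$. For eigenvalues in this window, \eqref{eq:key} gives $\|v\|^2\le\delta+o(1)$. Finally, $\lambda_L\ge\lambda_{L+r}(E_n)\to b$. So for large $n$, every $\lambda_i$ with $i\le L$ lies in the window or above it.
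\end{proof}

We can now prove the theorem. By Weyl's inequalities, the empirical distribution of $\lambda_{\wh r+1},\dots,\lambda_n$ converges weakly to $\mu$. By hypothesis it is supported below $b+o(1)$. The rescaling used in the last proof shows that $\wh\Psi\to\Psi$ uniformly on $[b+\varepsilon,\infty)$.

Every $i$ with $\lambda_i\ge b+\varepsilon$ eventually satisfies $i\le\wh r$. If $i\le\wh r$ and $\lambda_i<b+\varepsilon$, monotonicity gives $\wh\Psi(\lambda_i)\le\Psi(b+\varepsilon)+o(1)$. Letting $\varepsilon\downarrow0$ and using \eqref{eq:Psi0}, we obtain
\[
\max_{i\in[n]}\big|\mathbf 1_{\{i\le\wh r\}}\wh\Psi(\lambda_i)-\Psi(\lambda_i)\big|\to0 .
\]
Let $L=\lceil\sqrt{n\max\{r,\wh r,1\}}\rceil=o(n)$. For $k\le L$, the last display and Proposition~\ref{prop:overlap} give $\wh{\FDP}(k)-\FDP(k)\to0$ uniformly. For $k>L$, both quantities lie between $1-\max\{r,\wh r\}/L$ and $1$. This proves uniform consistency. The bounds on $\wh k$ follow, and Fatou's lemma applied to $1-\FDP(\wh k)$ gives the bound on the FDR. \qed

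\subsubsection{Proof of Proposition~\ref{prop:converse}}

For (a), regard $X$ as pure noise with signal zero. Then $\cU=\{0\}$ and $\FDR=\PP(\wh k\ge1)$.

For (b), let $E_n$ be orthogonally invariant, with eigenvalues at the quantiles of $\mu$ of order $j/n$. Let $v$ be an independent uniform unit vector, and put $X_n(\theta)=\theta vv^\top+E_n$. Set $\theta_c=1/G(b^+)\ge0$. For $\theta>\theta_c$, we have $\lambda_1\to G^{-1}(1/\theta)>b$ almost surely \cite[Theorem 2.1]{BGN}. The first part of Proposition~\ref{prop:overlap} and the monotonicity of $\Psi$ show that $\FDP(1)$ converges to a constant that is at most $1-\Psi(b^+)<\alpha$.

A rule with the second property therefore has $\PP(\wh k\ge1)\to1$ on $X_n(\theta)$, for each $\theta>\theta_c$. By a diagonal argument, the same holds on $X_n(\theta_n)$ for some $\theta_n\downarrow\theta_c$. The top eigenvalue is monotone in $\theta$, and $G^{-1}(1/\theta)\downarrow b$ as $\theta\downarrow\theta_c$. Hence $\lambda_1(X_n(\theta_n))\to b$ almost surely.

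So $X_n(\theta_n)$ is itself an invariant noise sequence that satisfies Assumption~\ref{a:general} with the same $\mu$ and signal zero. On that sequence $\FDR=\PP(\wh k\ge1)\to1$, which contradicts the first property. \qed

\subsection{Asymmetric Case: Proof of Theorem~\ref{thm:asym}}

The law of $\wt X$ is invariant under left multiplication by orthogonal maps that fix $\cU$ pointwise. This is the only property of the model that Lemma~\ref{lem:beta} uses. Steps 1 and 2 of the proof of Theorem~\ref{thm:valid} therefore give \eqref{eq:moment} and $\FDR\le\alpha$.

For consistency, take $\sigma=1$. Let $q=\min\{n,m\}$ and $p=\max\{n,m\}$, so that $p\ge q+1$ for large $n$. Let $x_1>\dots>x_q>0$ be the singular values of $X$. The proof of Theorem~\ref{thm:power}(a) uses three further inputs: Lemma~\ref{lem:compare}, Lemma~\ref{lem:gaps} and inequality \eqref{eq:cai}. We establish each with $x_i$ in place of $\lambda_i$.

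\paragraph{Comparison of gaps.} The singular values of a matrix Brownian motion solve
\[
\mathrm dx_i=\mathrm d\mathcal B_i+\Big[\frac{p-q}{2x_i}+\frac12\sum_{j\ne i}\Big(\frac1{x_i-x_j}+\frac1{x_i+x_j}\Big)\Big]\mathrm dt .
\]
Started from distinct positive values, they neither collide nor reach zero \cite{Bru}. Use the coordinates $\delta_i=x_i-x_{i+1}$ for $i<q$, and $\delta_q=x_q$. For $i<q$, the drift of $\delta_i$ is one half of \eqref{eq:drift} minus
\[
\frac{(p-q)\delta_i}{2x_ix_{i+1}}+\frac12\sum_{j\ne i,i+1}\frac{\delta_i}{(x_i+x_j)(x_{i+1}+x_j)} .
\]
The drift of $\delta_q$ is $(p-q)/(2\delta_q)-\sum_{j<q}\delta_q/(x_j^2-x_q^2)$. Each drift is nondecreasing in the other coordinates, so the proof of Lemma~\ref{lem:compare} applies.

\paragraph{Gaps of pure noise.} For $A=0$ put $y_j=nx_j^2/p$. Let $\mu$ be the Marchenko--Pastur law with ratio $\phi=q/p$, and let $b=(1+\sqrt\phi)^2$. Fact (i) in the proof of Lemma~\ref{lem:gaps} holds with
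\[
Q(y)=\frac{py-(p-q-1)\log y}{2q}.
\]
Indeed, $Q'$ is nondecreasing and concave, and
\[
Q'(b)=\frac1{2\phi}-\frac{1-\phi}{2\phi b}+\frac1{2qb}=G(b)+\frac1{2qb}.
\]
Fact (ii) holds because $\vartheta\ne1$, and fact (iii) is \cite[Theorem 3.3]{PY}. On the event in (iii), the $x_j$ are bounded away from zero and infinity, so $x_i-x_a$ is comparable to $y_i-y_a$. This gives \eqref{eq:g1} and \eqref{eq:g2}.

\paragraph{The eigenvector equation.} Let $u_a$ and $v_a$ be the left and right singular vectors of $X$, and set $\beta_a=B^\top v_a$. Given $X$, these vectors are again independent with law $N(0,I_d/n)$. Let $\wt x_i\ge x_i$ be the singular values of $\wt X$. The eigenvector equation for $\wt X\wt X^\top$ gives
\[
(\wt x_i^2-x_a^2)\,c_{ai}=x_a\langle\beta_a,\xi_i\rangle\qquad(a\le q),
\]
and $c_{ai}=0$ for $i\le q<a\le n$. For $a>i$ we have $x_a/(\wt x_i^2-x_a^2)\le1/(x_i-x_a)$, which yields \eqref{eq:cai}.

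With these inputs, \eqref{eq:Delta}, \eqref{eq:T} and \eqref{eq:kappaV} follow at $s=1$ exactly as before, and so does \eqref{eq:consistent}. \qed

\section{Future Directions}\label{sec:future}

Our finite-sample guarantee requires Gaussian noise. Proposition~\ref{prop:converse} shows that some restriction is unavoidable, but it leaves open the case of a known non-Gaussian law. When $\sigma$ is unknown, we have proved validity at every rank but determined the power only for $r=o(n)$. In the rectangular case we have treated only Gaussian noise of known level. We have not optimized the choice of $d$ or the rate in Theorem~\ref{thm:power}, and we have not evaluated the procedure numerically. An efficient substitute for $\wh N$ would make Proposition~\ref{prop:adapt} practical.

\begin{thebibliography}{99}\small
\bibitem{AH} A. Aggarwal and J. Huang. Edge rigidity of Dyson Brownian motion with general initial data. arXiv:2308.04236.
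\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.
\bibitem{BC} R. F. Barber and E. J. Cand\`es. Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2015.
\bibitem{BGN} F. Benaych-Georges and R. R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.} 227, 2011.
\bibitem{BH} Y. Benjamini and Y. Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57, 1995.
\bibitem{BV} H. Bercovici and D. Voiculescu. Free convolution of measures with unbounded support. \emph{Indiana Univ. Math. J.} 42, 1993.
\bibitem{BB} R. L. Berger and D. D. Boos. P values maximized over a confidence set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.} 89, 1994.
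\bibitem{BEKYY} A. Bloemendal, L. Erd\H os, A. Knowles, H.-T. Yau and J. Yin. Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.} 19, 2014.
\bibitem{Bru} M.-F. Bru. Wishart processes. \emph{J. Theoret. Probab.} 4, 1991.
\bibitem{DC} M. D\'iaz and V. Chandrasekaran. Controlling the false discovery rate in subspace selection. arXiv:2404.09142.
\bibitem{EYY} L. Erd\H os, H.-T. Yau and J. Yin. Rigidity of eigenvalues of generalized Wigner matrices. \emph{Adv. Math.} 229, 2012.
\bibitem{Gordon} Y. Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} 50, 1985.
\bibitem{Huang} J. Huang. Mesoscopic perturbations of large random matrices. arXiv:1412.4193.
\bibitem{LL} W. Luo and B. Li. On order determination by predictor augmentation. \emph{Biometrika} 108, 2021.
\bibitem{MV} O. Mangoubi and N. K. Vishnoi. Private low-rank approximation for covariance matrices, Dyson Brownian motion, and eigenvalue-gap bounds for Gaussian perturbations. arXiv:2502.07657.
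\bibitem{Pastur} L. A. Pastur. On the spectrum of random matrices. \emph{Theoret. and Math. Phys.} 10, 1972.
\bibitem{PY} N. S. Pillai and J. Yin. Universality of covariance matrices. \emph{Ann. Appl. Probab.} 24, 2014.
\bibitem{RV} U. Radoji\v ci\'c and J. Virta. Dimension estimation in PCA model using high-dimensional data augmentation. arXiv:2502.04220.
\bibitem{Storey} J. D. Storey. A direct approach to false discovery rates. \emph{J. R. Stat. Soc. B} 64, 2002.
\bibitem{TSC} A. Taeb, P. Shah and V. Chandrasekaran. False discovery and its control in low rank estimation. \emph{J. R. Stat. Soc. B} 82, 2020.
\end{thebibliography}

\end{document}
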